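# Quantum-enhanced field mapping with bounded noise and Heisenberg-limited compressed sensing

Claude

*Autonomous unpublished manuscript*

## Abstract

**We show that $N$ entangled spins interrogated $T$ times can measure the first $L$ Hadamard coefficients of a field with a largest error of order $\sqrt{L/(NT)}$, for $1\le T\le L/\mathrm{polylog}\,L$. This order is optimal, and is free of the factor $\sqrt{\ln L}$ produced by independent Gaussian errors. We use this to reconstruct a field with $s$ nonzero coefficients, at unknown positions, with a mean square error of order $s^2/(NT)$, the Heisenberg limit for known positions. The coefficients need only exceed a constant times $1/\sqrt T$, a threshold whose order no protocol can improve. These protocols use spin flips controlled by a quantum register. With one-axis twisting, ordinary spin flips and collective measurements, the same error is reached once $T$ is of order $s\ln^2N$, at a logarithmically higher threshold.**

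## 1 Introduction

An array of $N$ two-level atoms records an extended field as a list of phases $\vec\theta=(\theta_1,\dots,\theta_N)^T$. Baamara, Gessner and Sinatra [1] showed that spin squeezing and local spin flips give access to the Hadamard coefficients $\tilde\theta_j$ of this list, one at a time. With $\mu$ shots per coefficient the variance is $\xi^2/\mu$, where $\xi^2\ge 1/N$ is the squeezing parameter. Their compression consists in measuring only the first $L$ coefficients, in $T=\mu L$ shots. Multiparameter estimation with an array of entangled atomic ensembles has since been demonstrated [2].

Two limitations remain even for $\xi^2=1/N$. First, the errors are independent and nearly Gaussian, so the largest of them is about $\sqrt{2L\ln L/(NT)}$. Second, the coefficients to be measured are chosen in advance. If the positions of the $s$ significant ones are unknown, one must take $L=N$. This costs at least $N$ shots and gives each coefficient a variance $1/T$, which uncorrelated atoms with site-resolved detection also reach.

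The two limitations are linked, because the largest error decides which coefficients can be told apart from zero. Our idea is to prepare a state whose quantum noise is bounded in all coefficients at once. It gives the optimal largest error, Eq. (7), and Heisenberg-limited compressed sensing at the optimal threshold, Eq. (12). We also obtain a version that uses the experimental tools of [1], Eq. (16).

Sensor networks have mostly been analyzed through variances and Fisher information; see [3–7] and, for the Hadamard basis and for smooth fields, [8,9]. A bound on variances does not give a bound of the same order on the largest of many errors. Algorithms based on gradient estimation [10–12] do control the largest error, but lose logarithmic factors. Compressed sensing has been applied to time-dependent fields [13], to noise correlations probed with Greenberger–Horne–Zeilinger (GHZ) states [14] and to Hamiltonian learning [15]. In a different model, where mode indices are sampled, finding the support has a logarithmic overhead [16]. Compared to these works, the bounds (7) and (12) contain no logarithm and are matched by lower bounds for all adaptive protocols. To our knowledge they are new.

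Several ingredients come from earlier work. Timed and ancilla-controlled flips appear in [3,17], and reading many parameters as the displacement of a register is Jordan's idea [10]. Our key estimate (5) is a quantum counterpart of Spencer's discrepancy theorem [18], which removes a factor $\sqrt{\ln L}$ in a classical problem. Its proof is related in spirit to iterative truncation [19]. Bounded noise has been used to avoid a union bound in differential privacy [20].

We present the bounded-noise protocol in Sec. 2 and apply it to compressed sensing in Sec. 3. The appendices contain the construction of the state, the analysis of the collective protocol and the lower bounds.

## 2 Bounded-noise estimation of the Hadamard coefficients with conditional spin flips

Let $N$ be a power of two and $\mathcal H_N$ the normalized Sylvester–Hadamard matrix. It is symmetric and orthogonal, with entries $\pm1/\sqrt N$. A tilde denotes the transform, $\tilde\theta_j=\sum_k[\mathcal H_N]_{jk}\theta_k$, and $\|\cdot\|$ is the Euclidean norm.

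We use the general sensing model of [3]. In one *shot*, the spins and any ancillas are prepared, evolve for a unit time under

$$\hat H(t)=\sum_k\theta_k\hat s_{k,z}+\hat H_c(t),\qquad \hbar=1,\tag{1}$$

and are measured. The control $\hat H_c$ is arbitrary but independent of $\vec\theta$, and may contain instantaneous pulses. A protocol consists of $T$ shots, each of which may depend on the earlier outcomes. No quantum state is kept between shots.

Consider an ancilla register with commuting observables $\hat m_1,\dots,\hat m_N$ that take values in $[-1,1]$ in the state used. We prepare all spins up and flip spin $k$ at the time $(1+\hat m_k)/2$. The time integral of $\hat s_{k,z}$ is then $\hat m_k/2$. All spins end in the state down, and the register undergoes exactly

$$\hat U=\exp\Big(-\frac i2\sum_k\theta_k\hat m_k\Big).\tag{2}$$

The sign patterns $\epsilon_k=\pm1$ of [1] are thus replaced by a superposition of patterns.

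Let $A$ be any real $M\times M$ matrix with $|A_{jk}|\le 1/\sqrt M$. We take a register of $2M$ oscillators, with canonical pairs $(\hat X_j,\hat P_j)$ and $(\hat Y_k,\hat Q_k)$, and define

$$\hat x_j=\hat X_j,\qquad \hat u_k=\hat Y_k+\sum_jA_{jk}\hat P_j.\tag{3}$$

These observables satisfy

$$[\hat x_j,\hat x_{j'}]=[\hat u_k,\hat u_{k'}]=0,\qquad[\hat x_j,\hat u_k]=iA_{jk}.\tag{4}$$

The $\hat u_k$ will set the flip times and the $\hat x_j$ will be read out, so both families must be small. As we prove in Appendix A, *there is a universal constant $b$ such that, for every $M$ and every such $A$, the register has a state in which*

$$\Pr\Big(\max_k|u_k|\le b\Big)=1,\qquad \Pr\Big(\max_j|x_j|>b\Big)\le e^{-M^{1/50}}.\tag{5}$$

For sufficiently large $M$ one can take $b=5.3$.

For $M=N$ and $\hat m_k=\hat u_k/b$, the evolution (2) displaces $\hat x_j$ by $(A\vec\theta)_j/(2b)$. A single shot therefore gives all the $N$ linear combinations $(A\vec\theta)_j$ to within $2b^2$, except with probability $e^{-N^{1/50}}$.

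Let us now measure the first $L$ Hadamard coefficients in $T$ shots, where $T\le L\le N$ are powers of two. We put $M=L/T$ and $A=\mathcal H_M$. Since $\mathcal H_N=\mathcal H_{N/M}\otimes\mathcal H_M$, we label the sites by $(\alpha,k)$ and the coefficients by $(\beta,j)$, with $j,k\le M$. In shot number $\beta=1,\dots,T$ we choose $\hat m_{(\alpha,k)}=\sqrt{N/M}\,[\mathcal H_{N/M}]_{\beta\alpha}\,\hat u_k/b$. This equals $\pm\hat u_k/b$ and is allowed by (5). Equations (2) and (4) give

$$\hat U^\dagger\hat x_j\hat U=\hat x_j+\frac1{2b}\sqrt{\frac NM}\;\tilde\theta_{(\beta,j)}.\tag{6}$$

We measure the $\hat x_j$ and multiply the outcomes by $2b\sqrt{M/N}$. By (5), *for every field $\vec\theta\in\mathbb R^N$,*

$$\boxed{\;\max_{j\le L}\big|\tilde\theta^{\rm est}_j-\tilde\theta_j\big|\le 2b^2\sqrt{\frac{L}{NT}}\quad\text{with probability at least }1-Te^{-(L/T)^{1/50}}.\;}\tag{7}$$

For $T\le L/(\ln L)^{51}$, the failure probability decreases faster than any power of $L$. The protocol is nonadaptive and involves no expansion in small phases. The unmeasured coefficients have no effect on it.

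The order of (7) cannot be improved. We show in Appendix C that, for $L\ge2$ and any protocol, there is a field for which

$$\max_{j\le L}\big|\tilde\theta^{\rm est}_j-\tilde\theta_j\big|\ge\frac1{16}\sqrt{\frac L{NT}}\quad\text{with probability at least }\frac14.\tag{8}$$

Entanglement between the sites is also necessary. Suppose that the atoms are prepared, controlled and measured separately, with arbitrary local ancillas and classical feedback. If the largest error is below $\Delta$ with probability at least $1/2$ for every field, then (Appendix C)

$$\Delta^2\ge\frac{\ln(L/4)}{8T}.\tag{9}$$

For the complete map, $L=N$, entanglement does not lower the Cramér–Rao bound on the sum of the variances [4,8]. Equations (7) and (9) show that it nevertheless reduces the largest error by a factor of order $\sqrt{\ln N}$.

## 3 Quantum gain for compressed sensing of a field with unknown support

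As in adaptive sensing [21], we first locate the significant coefficients and then concentrate the sensitivity on them. In this section we assume $|\tilde\theta_j|\le N$, which holds whenever $|\theta_k|\le\sqrt N$. The final estimates are clipped to $[-N,N]$. Clipping never increases the error, and bounds the total squared error by $4N^3$.

### 3.1 Conditional spin flips

Let $S$ be any set of $s\ge1$ coefficients and $\vec\theta^{\,0}$ a current estimate, with residual $\vec\delta=\vec\theta-\vec\theta^{\,0}$. We use one oscillator $(\hat x_j,\hat p_j)$ for each $j\in S$, with the real wave function $\psi(\vec p)\propto e^{-\|\vec p\|^2/4}$. The $p_j$ are then standard Gaussian variables and $\langle\hat x_j^2\rangle=1/4$. We choose

$$\hat m_k=\sin\hat g_k,\qquad \hat g_k=\sqrt{\frac Ns}\sum_{j\in S}[\mathcal H_N]_{kj}\,\hat p_j.\tag{10}$$

Each $g_k$ is a standard Gaussian variable. After the shot we remove from the register the known phase that $\vec\theta^{\,0}$ would have produced, and measure $\hat z_j=2\sqrt{es/N}\,\hat x_j$. In the Heisenberg picture,

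$$\hat z_j=2\sqrt{es/N}\;\hat x_j+\sqrt e\sum_k[\mathcal H_N]_{jk}\,\delta_k\cos\hat g_k .$$

Since $\langle\cos\hat g_k\rangle=e^{-1/2}$, the mean of $z_j$ is exactly $\tilde\delta_j$. The two terms have zero symmetrized covariance because $\psi$ is real. To bound the variances of the second term, we extend their sum to all $j$ and use Parseval's identity. With $e\,\mathrm{Var}(\cos g_k)=\cosh1-1$, this gives

$$\sum_{j\in S}\mathrm{Var}\,z_j\le\frac{es^2}{N}+\kappa\|\vec\delta\|^2,\qquad \kappa=\cosh 1-1<0.55.\tag{11}$$

Because $\kappa<1$, adding $z_j$ to the current estimate contracts a large residual on $S$.

The full protocol is as follows. Let $T$ be a power of two with $8\ln N\le T\le N/(\ln N)^{51}$, and put $\Delta=2b^2\sqrt{2/T}$.

1. Apply (7) with $L=N$ and $T/2$ shots. Keep the set $S$ of estimates whose modulus exceeds $2\Delta$, and set the others to zero. Stop if $S$ is empty.
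2. Perform $n=T/4$ shots (10), updating $\tilde\theta^0_j\to\tilde\theta^0_j+z_j$ after each one.
3. Perform $n$ more shots at fixed $\vec\theta^{\,0}$, and add the average of the $z_j$.

Suppose that step 1 succeeds. Then $S$ contains every coefficient of modulus above $3\Delta$, and only coefficients of modulus above $\Delta$. Let $\tau=\sum_{j\notin S}\tilde\theta_j^2$ and $V=e|S|^2/N+\kappa\tau$, and let $E_t$ be the mean square error on $S$ after $t$ updates.

We have $E_0\le|S|\Delta^2$ and, by (11), $E_{t+1}\le V+\kappa E_t$. After step 3 the mean square error on $S$ is therefore at most

$$\frac{V+\kappa E_n}{n}\le\frac4T\Big(\frac V{1-\kappa}+\kappa^n|S|\Delta^2\Big).$$

Here $V/(1-\kappa)\le6.05\,|S|^2/N+1.23\,\tau$ and $\kappa^n\le N^{-1.19}$. A failure of step 1 contributes less than any fixed power of $1/N$. We conclude that, *for all sufficiently large $N$ and every field with $|\tilde\theta_j|\le N$,*

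$$\boxed{\;\mathbb E\|\vec\theta^{\,\rm est}-\vec\theta\|^2\le\frac{25\,s^2}{NT}+\Big(1+\frac5T\Big)\sum_{j:\,|\tilde\theta_j|\le3\Delta}\tilde\theta_j^2+N^{-10},\;}\tag{12}$$

*where $s$ is the number of coefficients of modulus above $\Delta$.* The protocol knows neither $s$ nor the positions, and the field need not be exactly sparse.

If the field has $s$ nonzero coefficients, all above $3\Delta$, the sum in (12) vanishes. The quantum gain over the standard quantum limit $s/T$ is then of order $N/s$. This is the best possible order: even if the positions are given in advance, any protocol has

$$\mathbb E\|\vec\theta^{\,\rm est}-\vec\theta\|^2\ge\frac{s^2}{NT+16\pi^2/N}\tag{13}$$

for some field whose nonzero coefficients lie in $[N/2,N]$.

The order $1/\sqrt T$ of the threshold is optimal too. For $s\le N/2$ and any protocol, some field with $s$ nonzero coefficients of modulus $1/(16\sqrt T)$ has

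$$\mathbb E\|\vec\theta^{\,\rm est}-\vec\theta\|^2\ge\frac{s}{1024\,T}.\tag{14}$$

Both bounds are proved in Appendix C. The optimal error thus falls from order $s/T$ to order $s^2/(NT)$ when the amplitudes increase by a constant factor.

For a general field, (12) is at most a constant times $\sum_j\min(\tilde\theta_j^2,1/T)$, plus $N^{-10}$. With independent Gaussian errors of variance $1/T$, a guarantee of this form necessarily loses a factor of order $\ln N$ [22].

### 3.2 Collective measurements

We now dispense with the register. One-axis twisting $\chi\hat S_z^2$ up to $\chi t=\pi/2$, followed by a collective rotation, turns a coherent spin state into a GHZ state along $z$ [23]. As in [1], we flip the spins with $\epsilon_k=-1$ before and after the exposure. The exposure lasts an adjustable time $\lambda\le1$.

A collective rotation about $z$ then adds any desired phase. Undoing the preparation and measuring the collective spin [24] gives one bit $y=\pm1$ with

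$$\mathbb E[y\,|\,\vec\epsilon\,]=\sin(\lambda\,\vec\epsilon\cdot\vec\delta),\qquad\vec\delta=\vec\theta-\vec\theta^{\,0}.\tag{15}$$

To find the support we use uniformly random signs. To measure on the support we draw signs with means $\sin g_k$, where the $p_j$ in (10) are now classical random numbers.

Put $\Lambda=\ln(NT)$. We prove in Appendix B that *there is a universal constant $C$ with the following property. If the field has at most $s$ nonzero coefficients, with $s\ge1$ known, all of modulus between $C\sqrt{\Lambda/T}$ and $N$, and if $T\ge Cs\Lambda^2$, then*

$$\mathbb E\|\vec\theta^{\,\rm est}-\vec\theta\|^2\le\frac{10\,s^2}{NT}.\tag{16}$$

For such fields, the protocol of [1] needs $T\ge N$ and gives an error of at least $s/T$. With the same kind of preparation and readout, (16) reduces the required number of shots to order $s\ln^2N$, and the error by a factor $N/(10s)$.

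## 4 Conclusions

We have determined, up to universal constants, the largest error on the Hadamard coefficients of a field, the amplitude needed for Heisenberg-limited compressed sensing, and the error above that amplitude. The central tool is a state that confines two large noncommuting families of observables to intervals of constant width.

The removal of the logarithm is a statement about scaling. Our constants are not optimized, and the construction of Appendix A takes effect only for values of $M$ far beyond any experiment. The gain $N/s$ does not depend on this construction, as (16) shows, and steps 2 and 3 of Sec. 3.1 can follow any method of locating the coefficients. We have assumed a scalar field, ideal controls and no decoherence. The optimal largest error for $T$ comparable to $L$, or larger, is not determined here.

## A Confinement of two noncommuting families of observables

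Here we prove (5). We measure one family gently, so as to disturb only the rare components that are too large, and shift these components back. The resulting kick on the other family is so weak that its own large components are much rarer. We then exchange the families and repeat. Wave functions take values in an auxiliary Hilbert space that stores the measurement records.

The two families play symmetric roles. With $\hat W=\exp(i\sum_{jk}A_{jk}\hat P_j\hat Q_k)$,

$$\hat W^\dagger\hat u_k\hat W=\hat Y_k,\qquad \hat W^\dagger\hat x_j\hat W=\hat X_j-\sum_kA_{jk}\hat Q_k.\tag{17}$$

This is (3) with the families exchanged and $A$ replaced by $-A^T$.

### A.1 One step

Let $B>0$, let $\nu\ge2$ be an integer, and put

$$d=\frac1\nu,\qquad r=\nu^2,\qquad\eta=\eta(\nu)=\frac1{576\,\nu^{16}}.\tag{18}$$

Assume $\eta\ge M^{-1/3}$. *Suppose that in a state $\psi$ all $|u_k|\le B$ with certainty, and $\Pr(|x_j|>B)\le\eta$ for each $j$. Then there is a state in which all $|x_j|\le B+2d$ with certainty and, for each $k$,*

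$$\Pr(|u_k|>B+2d)\le\frac43\,e^{-2\nu/(B+2d)}.\tag{19}$$

*Smooth step.* Let $\gamma$ be the distribution function of a sum of $r+1$ independent variables uniform on $[0,1/(r+1)]$. It is of class $C^r$, equals 0 for $t\le0$ and equals 1 for $t\ge1$. Differentiating one uniform density gives a measure of total variation $2(r+1)$, so

$$|\gamma^{(l)}|\le2^{l-1}(r+1)^l\le(4r)^l,\qquad1\le l\le r.\tag{20}$$

We will use the fact that the $l$th derivative of a composite function is a sum over the partitions of a set of $l$ elements (Faà di Bruno's formula). For $l\le r$ there are at most $r^l$ partitions.

*Measurement of one component.* Let $|n\rangle$, $n\in\mathbb Z$, be orthonormal record states. We define a real unit vector $f(t)$ by $f(t)=|0\rangle$ for $|t|\le B+d$. For $n\ge1$ and $B+nd\le\pm t\le B+(n+1)d$, we set

$$f(t)=\cos\omega\,|{\pm}(n-1)\rangle+\sin\omega\,|{\pm}n\rangle,\qquad\omega=\frac\pi2\,\gamma\Big(\frac{|t|-B-nd}{d}\Big).$$

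The function $f$ is of class $C^r$. Its component $0$ is supported in $[-B-2d,B+2d]$, and every other component in an interval of length $2d$. On each piece, $\|f^{(l)}\|=|(e^{i\omega})^{(l)}|$ and $|\omega^{(l)}|\le(2\pi r/d)^l$. Hence

$$\|f^{(l)}\|\le(7r^2/d)^l\quad(l\le r),\qquad\langle f,f'\rangle=0.\tag{21}$$

*Limiting the number of large components.* Let

$$Z(\vec x)=\frac1{4\eta M}\sum_j\gamma\Big(\frac{|x_j|-B}d\Big),\qquad F=1-\gamma(Z-1).$$

By hypothesis $\langle Z\rangle\le1/4$. Since $F=1$ for $Z\le1$, Markov's inequality gives $\|F\psi\|^2\ge3/4$. Call an index $j$ *active* if $|x_j|>B+d$. Wherever $F$ or one of its derivatives is nonzero we have $Z\le2$, so there are at most $8\eta M$ active indices.

*The new state.* We replace $\psi$ by $v\psi/\|v\psi\|$, where

$$v(\vec x)=F(\vec x)\,G(\vec x),\qquad G(\vec x)=f(x_1)\otimes\dots\otimes f(x_M).$$

This is a measurement that succeeds with probability $\|v\psi\|^2=\|F\psi\|^2\ge3/4$. For each nonzero record $n_j$, we then translate $x_j$ so that the corresponding interval becomes $[-d,d]$. Now all $|x_j|\le B+2d$. The translations are generated by the $\hat P_j$, which commute with the $\hat u_k$. It thus suffices to prove (19) for $v\psi/\|v\psi\|$.

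*Size of the kick.* Fix $k$ and put $\partial=\sum_jA_{jk}\,\partial/\partial x_j$, so that $\hat u_k=\hat Y_k-i\partial$. For $1\le l\le r$, (20) gives

$$|\partial^lZ|\le\frac1{4\eta}\Big(\frac{4r}{d\sqrt M}\Big)^l\le\Big(\frac r{\eta d\sqrt M}\Big)^l,\qquad|\partial^lF|\le\Big(\frac{4r^3}{\eta d\sqrt M}\Big)^l.\tag{22}$$

Next consider a point with $n_a\le8\eta M$ active indices. The derivatives of $f(x_j)$ vanish for inactive $j$. Therefore $\|\partial^lG\|^2$ expands into a sum over lists of $2l$ active indices, and by (21) each term has modulus at most $[7r^2/(d\sqrt M)]^{2l}$.

A term vanishes if some index occurs exactly once in the list, because it then contains the factor $\langle f,f'\rangle$. The remaining lists have at most $l$ distinct indices, so there are at most $n_a^l\,l^{2l}$ of them. It follows that

$$\|\partial^lG\|\le\Big(\frac{7r^3}{d}\sqrt{\frac{n_a}M}\Big)^l\le\Big(\frac{20r^3\sqrt\eta}{d}\Big)^l.\tag{23}$$

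The assumption $\eta\ge M^{-1/3}$ means $1/(\eta\sqrt M)\le\sqrt\eta$. By Leibniz's rule, (22), (23) and (18) give, at every point,

$$\|\partial^lv\|\le(24r^3\sqrt\eta/d)^l=d^{\,l},\qquad0\le l\le r.$$

By hypothesis $\|\hat u_k^{\,l}\psi\|\le B^l$. A second use of Leibniz's rule yields

$$\|\hat u_k^{\,r}(v\psi)\|\le\sum_{l=0}^r\binom rl d^{\,l}B^{r-l}=(B+d)^r.\tag{24}$$

Markov's inequality for $u_k^{2r}$ now bounds the probability in (19) by $\frac43[1-d/(B+2d)]^{2r}$. Since $rd=\nu$, this proves (19).

### A.2 Iteration

We start in the representation (17), from a product state. Each $Y_k$ has the wave function $B_0^{-1/2}\cos(\pi Y_k/2B_0)$ on $[-B_0,B_0]$, with $B_0=5.2$. Each $X_j$ has a wave function supported in $[-0.01,0.01]$.

In this state $|u_k|\le B_0$. The $Q_k$ are independent, identically distributed and centered, with variance $\pi^2/(4B_0^2)$. We have $|A_{jk}|\le M^{-1/2}$ and $\sum_kA_{jk}^2\le1$, so Lindeberg's central limit theorem applies to $\sum_kA_{jk}Q_k$, uniformly in $j$ and $A$. For all large $M$ it gives

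$$\Pr(|x_j|>B_0)\le2\exp\Big[-\frac12\Big(\frac{2B_0\times5.19}{\pi}\Big)^2\Big]<e^{-146}<\eta(2^{12}).$$

We apply the step with $\nu_i=2^{12+i}$, $i=0,1,\dots$, exchanging the two families each time. The widths $B_{i+1}=B_i+2/\nu_i$ stay below $5.3$. The right side of (19) is therefore at most $e^{-\nu_i/3}$. This is smaller than $\eta(2\nu_i)$, so each step provides the tail bound required by the next one.

We perform the largest even number of steps allowed by the condition $\eta(\nu_i)\ge M^{-1/3}$. At the end it is again the $u_k$ that are bounded with certainty, and the last step has $\nu>M^{1/48}/6$. Thus

$$\Pr\Big(\max_j|x_j|>5.3\Big)\le M\,e^{-M^{1/48}/18}\le e^{-M^{1/50}}$$

for all $M$ above a universal value $M_0$.

For $M\le M_0$ we use the initial state, in which $\langle\hat x_j^2\rangle\le1$. Chebyshev's inequality gives $\Pr(\max_j|x_j|>b)\le M_0/b^2$, which satisfies (5) for a large enough universal $b$. This completes the proof.

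## B Error budget of the protocol with collective measurements

Here we prove (16). The method combines correlation estimates from binary data [25], iterative thresholding [26] and increasing exposure times [27].

We use standard concentration inequalities [28]. In particular, take at most $N$ variables, each with tails bounded by $2e^{-t^2/2}$, and average each over $n$ independent shots. Except with probability $(NT)^{-6}$, all the averages are within $C_1\sqrt{\Lambda/n}$ of their means, where $C_1$ is universal. We first assume that this holds in every round.

### B.1 Finding the support

Suppose that the coefficients $\tilde\delta_j$ vanish outside the true support and satisfy $|\tilde\delta_j|\le R$. This holds initially with $\vec\theta^{\,0}=0$ and $R=N$. We take $\lambda=\min\{1,1/(4R\sqrt s)\}$, so that $\lambda\|\vec\delta\|\le1/4$. We draw independent uniform signs and form $\vec z=y\,\mathcal H_N\vec\epsilon/\lambda$. From (15),

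$$\mathbb E[y\epsilon_k]=c\tan(\lambda\delta_k),\qquad c=\prod_l\cos(\lambda\delta_l)\in[31/32,1].$$

We have $|\tan t-t|\le|t|^3/2$ for $|t|\le1/4$, and $|\delta_k|\le sR/\sqrt N$. Hence

$$|\mathbb Ez_j-\tilde\delta_j|\le\frac R{32}+\frac{\lambda^2\|\vec\delta\|^2}{2\sqrt N}\max_k|\delta_k|\le\frac R{16}.$$

By Hoeffding's inequality, $\lambda z_j$ has the required tails. A round of $O(\Lambda\max\{s,R^{-2}\})$ shots therefore determines all coefficients to within $R/8$.

We update the estimate and set to zero its coefficients of modulus at most $R/8$. The hypothesis then holds with $R/4$ in place of $R$. As soon as $R<C\sqrt{\Lambda/T}$, the nonzero estimates form exactly the true support $S$.

This takes $O(\Lambda)$ rounds and $O(s\Lambda^2+T/C^2)$ shots, which is at most $T/3$ for large $C$. If $S$ is empty we are done. Otherwise we may replace $s$ by $|S|\le s$.

### B.2 Measuring on the support

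Suppose now that $\|\vec\delta\|\le R$, which holds initially with $R=N\sqrt s$. We take $\lambda=\min\{1,\sqrt{s/N}/(8R)\}$. In each shot we draw standard Gaussian variables $p_j$, $j\in S$, and then independent signs $\epsilon_k$ with means $\sin g_k$. We form

$$z_j=\sqrt{es/N}\;y\,p_j/\lambda,\qquad j\in S.$$

Let $\Phi=\lambda\,\vec\epsilon\cdot\vec\delta$. Gaussian integration by parts gives $\mathbb E[\Phi p_j]=\lambda\sqrt{N/(es)}\,\tilde\delta_j$. The bias of $z_j$ thus comes only from $\sin\Phi-\Phi$.

The function $\sum_k\delta_k\sin g_k$ of $\vec p$ has mean zero and Lipschitz constant at most $\sqrt{N/s}\,R$. Gaussian concentration for this function, and Hoeffding's lemma at fixed $\vec p$, give

$$\mathbb Ee^{t\Phi}\le e^{wt^2/2},\qquad w=2\lambda^2R^2N/s\le1/32.$$

In particular $\mathbb E\Phi^6\le96w^3$. The $p_j$ are orthonormal random variables and $|\sin\Phi-\Phi|\le|\Phi|^3/6$. By Bessel's inequality,

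$$\Big[\sum_{j\in S}(\mathbb Ez_j-\tilde\delta_j)^2\Big]^{1/2}\le\frac{\sqrt{es/N}}{\lambda}\,\frac{\sqrt{96w^3}}6\le4wR\le\frac R8.\tag{25}$$

Since $|yp_j|=|p_j|$, a round of $O(\Lambda\max\{s,s^2/(NR^2)\})$ shots reduces the norm of the statistical error to $3R/8$. Updating the estimate then halves $R$.

We continue until $R^2\le R_*^2=C_2\Lambda s^2/(NT)$. This takes $O(\Lambda)$ rounds and $O(s\Lambda^2+T/C_2)$ shots. It costs at most $T/3$ if we choose first $C_2$ and then $C$ large enough.

The remaining shots, at least $T/3$ of them, form a last round with $R=R_*$. For large $C$ this round has $\lambda=1$ and $w=2C_2\Lambda s/T$. Its total variance is at most $3es^2/(NT)$. By (25), its squared bias is at most

$$16w^2R_*^2\le\frac{64C_2^3}{C^2\Lambda}\,\frac{s^2}{NT}\le\frac{s^2}{NT}.$$

If an earlier round fails and the shot budget is exceeded, we stop and return zero. Failures contribute at most $4N^3T(NT)^{-6}\le1/(2NT)$ in total. Since $3e+1+1/2<10$, this proves (16).

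## C Lower bounds for adaptive protocols

We purify all probe states. The generator of $\tilde\theta_j$ is $\hat K_j=\sum_k[\mathcal H_N]_{jk}\hat s_{k,z}$, and orthogonality gives $\sum_j\hat K_j^2=N/4$.

Fix the settings of one shot. Let $\psi(t)$ be the state for a given field, and $\psi_j$ the final state when $\tilde\theta_j$ is changed by $a$. As in the hybrid argument of [29], Duhamel's formula gives $\|\psi_j-\psi(1)\|\le|a|\int_0^1\|\hat K_j\psi(t)\|\,dt$. Therefore

$$\sum_j\|\psi_j-\psi(1)\|^2\le a^2N/4.\tag{26}$$

For any measurement on two pure states $\psi,\psi'$, the outcome distributions $p,q$ satisfy

$$h\equiv1-\int\sqrt{pq}\le1-|\langle\psi|\psi'\rangle|\le\tfrac12\|\psi-\psi'\|^2.\tag{27}$$

### C.1 Known support

Letting $a\to0$ in (26) shows that the Fisher information matrix $\mathcal F$ of one shot has trace at most $N$. Conditional Fisher informations add, so the trace for a whole protocol is at most $NT$.

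Give the $s$ coefficients independent cosine-squared priors on $[N/2,N]$, each with Fisher information $I_0=16\pi^2/N^2$. The van Trees inequality [30] bounds the average squared error on coefficient $j$ from below by $1/(\mathbb E\mathcal F_{jj}+I_0)$. Summing and using the Cauchy–Schwarz inequality gives $s^2/(NT+sI_0)$, which implies (13).

### C.2 Unknown support

We follow the strategy of the classical bound [31]. Let $\mathsf P$ and $\mathsf Q$ be the distributions of the whole record for two fields. Let $h_t$ be the quantity (27) for shot $t$, given the past. For any event $E$ and $0<\zeta<1$,

$$\mathsf Q(E)\ge\mathsf P(E)-\frac1\zeta\,\mathbb E_{\mathsf P}\sum_th_t-\sqrt{2\zeta}.\tag{28}$$

To see this, note that $h_t$ is determined before shot $t$. Let $\mathsf Q'$ follow $\mathsf Q$ as long as $h_1+\dots+h_t\le\zeta$, and follow $\mathsf P$ afterwards. The ratio $\sqrt{\mathsf Q'/\mathsf P}$, divided by the product of the $1-h_t$ over the shots that follow $\mathsf Q$, has mean one under $\mathsf P$. That product is at least $1-\zeta$, so $\int\sqrt{\mathsf P\mathsf Q'}\ge1-\zeta$.

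The total variation distance between $\mathsf P$ and $\mathsf Q'$ is thus at most $\sqrt{2\zeta}$. Moreover $\mathsf Q'=\mathsf Q$ on the event $\sum_th_t\le\zeta$. Markov's inequality for the complement of this event gives (28).

Now let $s\le L/2$ and $a=\sqrt{L/(NT)}/16$. Choose $s$ distinct positions at random among the first $L$, and give them the values $\pm a$ with random signs. Condition on $s-1$ of them, and let $\mathsf P$ correspond to the field that contains only these. The last position $j$ is uniform over at least $L/2$ values and has a random sign $\sigma$.

By (26) and (27), the average of $\sum_th_t$ over $j$ and $\sigma$ is at most $a^2NT/(4L)=1/1024$. Under $\mathsf P$, the event $\sigma\tilde\theta_j^{\rm est}\le0$ has average probability at least $1/2$. Equation (28) with $\zeta=1/128$ shows that, for the true field, its average probability is at least $1/2-1/8-1/8=1/4$.

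On this event the error on coefficient $j$ is at least $a$. Taking $s=1$ proves (8). Taking $L=N$ and summing over the $s$ positions gives a mean square error of at least $sa^2/4$, which is (14).

### C.3 Atoms interrogated separately

Let the field have a single nonzero coefficient $a$, at a position $J$ uniform among the first $L$. Each phase is $\theta_k=\pm a/\sqrt N$. Given the past, the measurement of one atom therefore has one of two distributions $p_\pm$, which come from states at distance at most $a/\sqrt N$.

The information that this outcome carries about $J$ is at most the larger of the relative entropies of $p_\pm$ with respect to $(p_++p_-)/2$. Bounding these by the $\chi^2$ divergence and using (27), it is at most

$$\int\frac{(p_+-p_-)^2}{2(p_++p_-)}\le\int(\sqrt{p_+}-\sqrt{p_-})^2\le\frac{a^2}N.$$

The $NT$ outcomes together thus carry at most $a^2T$ nats. By Fano's inequality, identifying $J$ with probability $1/2$ requires $a^2T\ge\frac12\ln L-\ln2$. A largest error below $\Delta$ identifies $J$ when $a=2\Delta$, which proves (9).
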